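\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hB}{\widehat{B}}

\title{A short proof of perfect cluster recovery by PECOK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
\begin{small}
In a $G$-latent model, the coordinates of a random vector are noisy copies of a few latent variables, and one wants to know which coordinates copy the same one. Bunea, Giraud, Royer and Verzelen proved that PECOK, a corrected semidefinite relaxation of $K$-means, finds these groups exactly at a nearly minimax separation. We give a short proof of their theorem, under the same hypotheses and with explicit constants. A two-line matrix identity reduces exact recovery to two sign conditions, and a single classical deviation inequality verifies both. The same tools handle an unknown number of groups and the estimation of the noise variances.
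\end{small}

\section{Introduction}

Variable clustering seeks a partition $G^*=\{G_1,\ldots,G_K\}$ of the coordinates of a random vector $X\in\R^p$, given $n$ independent observations of it. In a $G$-latent model, $X_a=Z_k+E_a$ for $a\in G_k$, where the errors $E_a$ are independent of each other and of the latent vector $Z$. The covariance of $X$ is then
\begin{equation}\label{eq:model}
\Sigma=AC^*A^t+\Gamma,
\end{equation}
where $A_{ak}=1_{\{a\in G_k\}}$, $C^*$ is the covariance of $Z$, and $\Gamma$ is diagonal. The difficulty of the problem depends on the smallest group size and on the separation of the latent variables,
\[
m=\min_k|G_k|,\qquad \Delta(C^*)=\min_{j<k}\big(C^*_{jj}+C^*_{kk}-2C^*_{jk}\big).
\]

Encode the partition by the matrix $B^*$ with $B^*_{ab}=1/|G_k|$ if $a,b\in G_k$, and $B^*_{ab}=0$ if $a$ and $b$ lie in different groups. Building on the relaxation of $K$-means due to Peng and Wei \cite{PW}, Bunea, Giraud, Royer and Verzelen \cite{BGRV} introduced the PECOK estimator
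\begin{equation}\label{eq:pecok}
\hB=\argmax_{B\in\cC}\,\langle \hS-\hG,B\rangle .
\end{equation}
Here $\hS$ is the sample covariance matrix, $\hG$ is a diagonal estimator of $\Gamma$, and
\[
\cC=\{B\in\cC_0:\ \tr(B)=K\},\qquad
\cC_0=\{B\succcurlyeq0:\ B\one=\one,\ B_{ab}\ge0\text{ for all }a,b\}.
\]
Their main result \cite[Theorem 1]{BGRV} gives a lower bound on $\Delta(C^*)$ under which $\hB=B^*$ with high probability. For balanced groups and $K\lesssim\log p$, they show that this bound is minimax optimal.

\subsection{Our contribution}

We reprove that result in full, as Theorem \ref{thm:main} below. The argument of \cite{BGRV} expands $\hS$ into a latent part, a noise part and cross products, and compares each of them, as well as $\hG-\Gamma$, with the mass that $B$ puts between groups. It uses a four-term projection decomposition, two norm dualities, a separate uniqueness lemma and three different deviation inequalities. We replace this by two steps.

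\begin{itemize}
\item[(i)] {\bf One identity.} For feasible $B$, the matrix $I-B$ is a graph Laplacian. When we subtract its compression by $I-B^*$, all edges inside groups cancel. The resulting formula for $B^*-B$ gives optimality and uniqueness together, and the coefficient of each remaining edge is a single bilinear form $u^tSw$ in the objective matrix $S$.

\item[(ii)] {\bf One deviation inequality.} We never expand $\hS$. The vectors $u$ and $w$ are deterministic, so $u^t\hS w$ is the empirical covariance of two Gaussian variables, and its error is governed by the product of their variances. Both logarithmic terms of the separation rate come from this product. The same inequality in dimension $p$ gives the other two terms.
\end{itemize}

The only result we import is the classical bound on the extreme singular values of a standard Gaussian matrix \cite{DS}, which is also one of the three inequalities used in \cite{BGRV}.

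\paragraph{Remark.}
From \cite{BGRV} we keep two ideas: shifting the objective by a multiple of $I$, and pairing the positive semidefinite matrix $(I-B^*)B(I-B^*)$ with an operator norm bound. That work was extended to sub-Gaussian block covariance models in \cite{BGLRV}, and its method was carried over to point clustering in \cite{Royer,GV}.

The other known approach constructs a dual certificate; see for instance \cite{AL,IMPV,LLLSW}. Eisenach and Liu \cite{EL} do this for $G$-latent models. Their separation condition contains the term $(\max_kC^*_{kk}+|\Gamma|_\infty)\sqrt{\log(p)/n}$, which does not decrease with $m$, so it does not yield Theorem \ref{thm:main}. The certificates of \cite{CY21,CY26} give sharp constants for Gaussian mixtures, which we do not attempt, but require a common noise variance and restrict the growth of $K$.

The closest precedent for step (i) is the certificate of Yan, Sarkar and Cheng \cite{YSC} for stochastic block models. Written out in coordinates, the two conditions of our Lemma \ref{lem:criterion} are strict versions of their two dual feasibility conditions, so we do not claim the criterion itself as new. What we add is its direct derivation, with no dual variables to solve for, and the factored form $u^tSw$ that makes step (ii) possible.

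\subsection{Organization of the paper}

Section \ref{sec:model} fixes assumptions and notation. Section \ref{sec:pecok} states the results for known $K$, Section \ref{sec:adapt} treats unknown $K$, and Section \ref{sec:ext} weakens the assumptions. The proofs come last. The whole proof of Theorem \ref{thm:main} consists of Sections \ref{sec:proof-criterion} and \ref{sec:proof-main} and the Appendix.

\section{The $G$-latent variable model}\label{sec:model}

\subsection{Model}

As in \cite{BGRV}, the rows of the $n\times p$ data matrix $\mathbf X$ are independent $N(0,\Sigma)$ vectors, and $\hS=\mathbf X^t\mathbf X/n$. The matrix $\Sigma$ has the form \eqref{eq:model}, with $K\ge2$ and $\Delta(C^*)>0$. The estimator $\hG$ may depend on $\mathbf X$ in any way.

\subsection{Notation}

We write $|x|_2$ for the Euclidean norm, $\langle\cdot,\cdot\rangle$ for the trace inner product, and $|M|_\infty$ for the largest absolute entry of $M$. For diagonal $D$, put $|D|_V=\max_aD_{aa}-\min_aD_{aa}$. The relation $a\sim b$ means that $a$ and $b$ are in the same group. We abbreviate
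\[
\Delta=\Delta(C^*),\qquad \sigma^2=|\Gamma|_\infty,\qquad N=\hS-\Sigma,\qquad
\varepsilon(r)=4\Big(\sqrt{\frac rn}+\frac rn\Big).
\]
The matrix $B^*$ averages a vector over each group, and is the orthogonal projector onto the range of $A$. Hence $Q=I-B^*$ is an orthogonal projector with $A^tQ=0$. With $(e_a)$ the canonical basis of $\R^p$, let
\[
v_{ab}=e_a-e_b,\qquad u_{ab}=v_{ab}-Qv_{ab},\qquad w_{ab}=v_{ab}+Qv_{ab},\qquad
\Delta_{ab}=v_{ab}^tAC^*A^tv_{ab}.
\]
If $a\sim b$, then $Qv_{ab}=v_{ab}$ and $\Delta_{ab}=0$. If $a\in G_j$ and $b\in G_k$ with $j\ne k$, then
\begin{equation}\label{eq:uw}
u_{ab}=\frac{\one_{G_j}}{|G_j|}-\frac{\one_{G_k}}{|G_k|},\qquad
|u_{ab}|_2^2\le\frac2m,\qquad |w_{ab}|_2^2\le8,\qquad \Delta_{ab}\ge\Delta .
\end{equation}
Throughout, $c_1=10^{-4}$, $c_2=10^5$, and $c_3$ is any constant with $c_3\ge6$. These values are not optimized.

\section{Perfect clustering with PECOK}\label{sec:pecok}

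\subsection{A criterion for the convex relaxation}

The deterministic part of the proof is the following lemma. Its first condition concerns directions that split a group, and its second concerns pairs of variables from different groups.

\begin{lem}\label{lem:criterion}
Let $S$ be a symmetric $p\times p$ matrix such that
\begin{itemize}
\item[(a)] $x^tSx<0$ for every nonzero $x$ in the range of $Q$;
\item[(b)] $u_{ab}^tSw_{ab}>0$ whenever $a\nsim b$.
\end{itemize}
Then $B^*$ is the unique maximizer of $\langle S,B\rangle$ over $\cC_0$.
\end{lem}

\subsection{Estimation of $\Gamma$}

Theorem \ref{thm:main} applies to any estimator $\hG$ and does not rely on this subsection. To obtain a fully specified procedure, we recall the estimator of \cite{BGRV}. For $b\ne a$, set
\[
V(a,b)=\max_{c,d\notin\{a,b\}}\frac{|v_{ab}^t\hS v_{cd}|}{(v_{cd}^t\hS v_{cd})^{1/2}},\qquad\text{with }0/0=0 .
\]
Let $b_1\neq b_2$ be the two indices with the smallest values of $V(a,\cdot)$, ties being broken arbitrarily, and put
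\begin{equation}\label{eq:gammahat}
\hG_{aa}=v_{ab_1}^t\hS v_{ab_2}.
\end{equation}
The next statement is \cite[Proposition 4]{BGRV} with explicit constants.

\begin{prp}\label{prp:gamma}
If $m\ge3$ and $\log p\le c_1n$, then with probability at least $1-1/p$ the estimator \eqref{eq:gammahat} satisfies
$|\hG-\Gamma|_\infty\le224\,|\Gamma|_\infty\sqrt{\log(p)/n}$.
\end{prp}

\subsection{Perfect clustering}

\begin{thm}[{\cite[Theorem 1]{BGRV}}]\label{thm:main}
Suppose that $|\hG-\Gamma|_V\le\delta_{n,p}$ with probability at least $1-c_3/(2p)$. If $\log p\le c_1n$ and
\begin{equation}\label{eq:sep}
\Delta(C^*)\ge c_2\left[|\Gamma|_\infty\left\{\sqrt{\frac{\log p}{mn}}+\sqrt{\frac{p}{nm^2}}+\frac{\log p}{n}+\frac{p}{nm}\right\}+\frac{\delta_{n,p}}{m}\right],
\end{equation}
then, with probability greater than $1-c_3/p$, the unique solution of \eqref{eq:pecok} is $\hB=B^*$.
\end{thm}

By Proposition \ref{prp:gamma}, the estimator \eqref{eq:gammahat} allows $\delta_{n,p}=448\,\sigma^2\sqrt{\log(p)/n}$. Then $\delta_{n,p}/m$ is at most $448$ times the first term in the bracket of \eqref{eq:sep}, and we obtain \cite[Corollary 2]{BGRV}.

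\begin{cor}
Let $\hG$ be given by \eqref{eq:gammahat}. If $m\ge3$, $\log p\le c_1n$ and
\[
\Delta(C^*)\ge449\,c_2\,|\Gamma|_\infty\left\{\sqrt{\frac{\log p}{mn}}+\sqrt{\frac{p}{nm^2}}+\frac{\log p}{n}+\frac{p}{nm}\right\},
\]
then $\hB=B^*$ with probability greater than $1-c_3/p$. On this event, grouping equal columns of $\hB$ returns $G^*$.
\end{cor}

\section{Adaptation to the number of groups}\label{sec:adapt}

For unknown $K$, the trace constraint is replaced in \cite{BGRV} by a data-driven penalty:
\[
\hB_{adapt}=\argmax_{B\in\cC_0}\ \langle\hS-\hG,B\rangle-\widehat\kappa\tr(B).
\]
Since Lemma \ref{lem:criterion} already concerns $\cC_0$, this program needs no separate analysis.

\begin{thm}\label{thm:adapt}
Assume $\log p\le c_1n$ and \eqref{eq:sep}. Suppose that, with probability at least $1-c_3/(2p)$,
\begin{equation}\label{eq:kappa}
|\hG-\Gamma|_\infty\le\delta_{n,p}\qquad\text{and}\qquad
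4|\Gamma|_\infty\Big(\sqrt{\frac pn}+\frac pn\Big)+\delta_{n,p}<\widehat\kappa<\frac m8\Delta(C^*).
\end{equation}
Then $\hB_{adapt}=B^*$ with probability greater than $1-c_3/p$.
\end{thm}

This corresponds to \cite[Theorem 2]{BGRV}, which is stated with $|\hG-\Gamma|_V$ in place of $|\hG-\Gamma|_\infty$. The semi-norm is not enough once the trace is free: adding $tI$ to $\hG$ leaves it unchanged but moves the penalty by $t$. Proposition \ref{prp:gamma} provides the bound that is needed.

\section{Extensions}\label{sec:ext}

The proof of Theorem \ref{thm:main} never mentions the latent variables. It holds for every covariance matrix \eqref{eq:model} with $C^*$ symmetric and $\Delta(C^*)>0$. In particular, $C^*$ may be indefinite and the entries of $\Gamma$ may vary within a group.

Normality enters only through Lemma \ref{lem:dev} of the Appendix. Suppose instead, as in \cite{BGLRV}, that $X=\Sigma^{1/2}Y$ with $Y$ isotropic and of sub-Gaussian norm at most $L$. By \cite[Theorem 5.39]{Ver}, inequality \eqref{eq:DS} holds for matrices with independent rows of this kind, with $C_L\sqrt q$ in place of $\sqrt q$ and with probability at least $1-2e^{-c_Lt^2}$. This multiplies $\varepsilon(r)$ by a constant depending only on $L$. Theorem \ref{thm:main} therefore remains true, with $c_1$ and $c_2$ depending on $L$.

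\section{Proofs}

\subsection{Proof of Lemma \ref{lem:criterion}}\label{sec:proof-criterion}

Let $B\in\cC_0$. We have the usual edge expansion of a Laplacian,
\[
I-B=\sum_{a<b}B_{ab}\,v_{ab}v_{ab}^t ,
\]
because both sides have the same off-diagonal entries and zero row sums. Multiply this equality by $Q$ on the left and on the right, and subtract the result from it. The terms with $a\sim b$ cancel, which leaves
\begin{equation}\label{eq:identity}
B^*-B=\sum_{a<b,\ a\nsim b}B_{ab}\big[v_{ab}v_{ab}^t-(Qv_{ab})(Qv_{ab})^t\big]-QBQ .
\end{equation}
Taking the inner product with $S$ and factoring each difference of squares gives
\[
\langle S,B^*-B\rangle=\sum_{a<b,\ a\nsim b}B_{ab}\;u_{ab}^tSw_{ab}-\langle S,QBQ\rangle .
\]
Here $B_{ab}\ge0$, and $QBQ\succcurlyeq0$ is a sum of matrices $xx^t$ with $x$ in the range of $Q$. By (a) and (b), the right-hand side is positive unless $QBQ=0$ and $B_{ab}=0$ for all $a\nsim b$. In that case \eqref{eq:identity} reads $B=B^*$. \qed

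\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

Apply Lemma \ref{lem:dev} to $\R^p$ with $r=p$, and to the span of $u_{ab}$ and $w_{ab}$ with $r=6\log p$, for each $a<b$. The total failure probability is at most $2e^{-p/2}+\binom p2\,2p^{-3}<3/p$. So, with probability greater than $1-c_3/p$, all these bounds hold and $|\hG-\Gamma|_V\le\delta_{n,p}$. We argue deterministically on this event.

Since the trace is constant on $\cC$, it suffices to find $\kappa\in\R$ such that Lemma \ref{lem:criterion} applies to
\[
S=\hS-\hG-\kappa I=AC^*A^t+N-D,\qquad\text{where } D=\hG-\Gamma+\kappa I .
\]
Choose $\kappa$ so that $\max_aD_{aa}=m\Delta/6$. By \eqref{eq:sep}, $\sigma^2\varepsilon(p)+\delta_{n,p}\le4m\Delta/c_2<m\Delta/6$. Since $|D|_V\le\delta_{n,p}$, it follows that
\begin{equation}\label{eq:D}
\sigma^2\varepsilon(p)<D_{aa}\le m\Delta/6\qquad\text{for all }a .
\end{equation}

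\noindent{\it Condition (a).} Let $x\neq0$ be in the range of $Q$. Then $A^tx=0$, so $x^t\Sigma x\le\sigma^2|x|_2^2$ and
\[
x^tSx=x^tNx-x^tDx\le\sigma^2\varepsilon(p)|x|_2^2-x^tDx<0 .
\]

\noindent{\it Condition (b).} Let $a\in G_j$ and $b\in G_k$ with $j\ne k$, and drop the subscripts of $u,v,w$. Since $A^tu=A^tw=A^tv$, we have
\[
u^tSw=\Delta_{ab}-u^tDw+u^tNw .
\]
As $w=2v-u$ and $D\succcurlyeq0$, \eqref{eq:uw} and \eqref{eq:D} give
\[
u^tDw\le2u^tDv=2\Big(\frac{D_{aa}}{|G_j|}+\frac{D_{bb}}{|G_k|}\Big)\le\frac23\Delta_{ab}.
\]
Again by \eqref{eq:uw}, $u^t\Sigma u\le\Delta_{ab}+2\sigma^2/m$ and $w^t\Sigma w\le\Delta_{ab}+8\sigma^2$. Also $\varepsilon(6\log p)^2\le101\log(p)/n$, because $\log p\le c_1n$. Lemma \ref{lem:dev} therefore gives
\[
\Big(\frac{u^tNw}{\Delta_{ab}}\Big)^2
\le101\,\frac{\log p}{n}\Big(1+\frac{10\sigma^2}{\Delta_{ab}}+\frac{16\sigma^4}{m\Delta_{ab}^2}\Big)
\le101\Big(c_1+\frac{10}{c_2}+\frac{16}{c_2^2}\Big)<\frac19 ,
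\]
where the second inequality uses the two logarithmic terms of \eqref{eq:sep}. Hence $u^tSw>0$. \qed

\subsection{Proof of Proposition \ref{prp:gamma}}

We follow the plan of \cite{BGRV}, with Lemma \ref{lem:dev} supplying every estimate. Apply it with $r=10\log p$ to each of the at most $p^4/4$ spaces spanned by two vectors $v_{ab}$ and $v_{cd}$. All these bounds hold with probability at least $1-1/p$, and $\eta=\varepsilon(10\log p)\le14\sqrt{\log(p)/n}<1/6$. Put $s_{ab}=(\Delta_{ab}+2\sigma^2)^{1/2}$, so that $v_{ab}^t\Sigma v_{ab}\le s_{ab}^2$, and fix $a$.

Let $b\sim a$ with $b\neq a$. For $c,d\notin\{a,b\}$ we have $v_{ab}^t\Sigma v_{cd}=0$ and $v_{cd}^t\hS v_{cd}\ge\frac12v_{cd}^t\Sigma v_{cd}$. Thus $V(a,b)\le\sqrt2\,\eta s_{ab}=2\eta\sigma$. Since $m\ge3$, there are at least two such $b$, so $V(a,b_1)$ and $V(a,b_2)$ are at most $2\eta\sigma$.

Now let $b\in\{b_1,b_2\}$. If $b\nsim a$, pick $c\sim a$ and $d\sim b$ outside $\{a,b\}$. Then $s_{cd}=s_{ab}$ and
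\[
\Delta_{ab}=v_{ab}^t\Sigma v_{cd}
\le\eta s_{ab}^2+V(a,b)\,(v_{cd}^t\hS v_{cd})^{1/2}
\le\eta s_{ab}^2+2\sqrt2\,\eta\sigma s_{ab}\le3\eta s_{ab}^2 .
\]
As $3\eta<1/2$, this gives $\Delta_{ab}\le12\eta\sigma^2$ and $s_{ab}\le2\sigma$. Both bounds are trivial if $b\sim a$.

Finally, $v_{ab_1}^t\Gamma v_{ab_2}=\Gamma_{aa}$, because $a,b_1,b_2$ are distinct. Using the Cauchy--Schwarz inequality for $C^*\succcurlyeq0$, we obtain
\[
|\hG_{aa}-\Gamma_{aa}|=|v_{ab_1}^t(AC^*A^t+N)v_{ab_2}|
\le\sqrt{\Delta_{ab_1}\Delta_{ab_2}}+\eta s_{ab_1}s_{ab_2}\le16\eta\sigma^2 ,
\]
which proves the claim. \qed

\subsection{Proof of Theorem \ref{thm:adapt}}

Repeat Section \ref{sec:proof-main} with $\kappa=\widehat\kappa$, on the event where its deviation bounds and \eqref{eq:kappa} hold. Since $\delta_{n,p}\le m\Delta/c_2$ and $1/8+1/c_2<1/6$, the matrix $D=\hG-\Gamma+\widehat\kappa I$ satisfies \eqref{eq:D}. Nothing else about $\kappa$ was used to check (a) and (b). By Lemma \ref{lem:criterion}, $B^*$ is the unique maximizer of $\langle\hS-\hG-\widehat\kappa I,B\rangle$ over $\cC_0$. \qed

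\appendix
\section*{Appendix}
\section{Deviation inequality}

We use the following classical result; see \cite[Theorem II.13]{DS} or \cite[Corollary 5.35]{Ver}. Let $H$ be an $n\times q$ matrix with independent $N(0,1)$ entries, and let $t\ge0$. With probability at least $1-2e^{-t^2/2}$,
\begin{equation}\label{eq:DS}
\big|\,|Hz|_2-\sqrt n\,\big|\le\sqrt q+t\qquad\text{for all unit vectors }z\in\R^q .
\end{equation}
A change of variables puts it in the form used above.

\begin{lem}\label{lem:dev}
Let $F$ be a deterministic subspace of $\R^p$, and let $r\ge\dim F$. With probability at least $1-2e^{-r/2}$,
\[
|x^tNy|\le\varepsilon(r)\sqrt{(x^t\Sigma x)(y^t\Sigma y)}\qquad\text{for all }x,y\in F .
\]
\end{lem}

\begin{proof}
We may assume that $\mathbf X=\mathbf Y\Sigma^{1/2}$, with $\mathbf Y$ standard Gaussian. Let the $q\le r$ columns of $U$ form an orthonormal basis of $\Sigma^{1/2}F$, so that $H=\mathbf YU$ is standard Gaussian. For $x,y\in F$, the vectors $\xi=U^t\Sigma^{1/2}x$ and $\zeta=U^t\Sigma^{1/2}y$ satisfy
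\[
x^tNy=\xi^t(H^tH/n-I)\zeta,\qquad |\xi|_2^2=x^t\Sigma x,\qquad |\zeta|_2^2=y^t\Sigma y .
\]
By \eqref{eq:DS} with $t=\sqrt r$, every eigenvalue of $H^tH/n$ has the form $s^2$ with $|s-1|\le2\sqrt{r/n}$. Since $|s^2-1|\le2|s-1|+|s-1|^2$, the operator norm of $H^tH/n-I$ is at most $\varepsilon(r)$.
\end{proof}

\end{document}
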